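\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newcommand{\R}{\mathbb R}
\newcommand{\Bu}{\bm u}
\newcommand{\Bv}{\bm v}
\newcommand{\Bn}{\bm n}
\newcommand{\Br}{\bm r}
\newcommand{\Be}{\bm e}
\newcommand{\BA}{\bm A}
\newcommand{\BB}{\bm B}
\newcommand{\BG}{\bm G}
\newcommand{\BU}{\bm U}
\newcommand{\Bxi}{\bm\xi}
\newcommand{\BPhi}{\bm\Phi}

\begin{document}
\title{A short proof of the sharp Korn interpolation and second inequalities for shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Harutyunyan's Korn interpolation and second inequalities for shells of thickness $h$, for arbitrary $H^1$ displacements and with the optimal powers of $h$. The proof rests on the classical Korn inequality in fixed planar domains, namely the unit square and the parameter domains of the mid-surface. The dependence on $h$ comes from stretching the square, and the curvature is handled by subtracting an average over the thickness. Neither harmonic functions nor principal coordinates are needed.
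\end{abstract}

\section{Introduction}
\label{sec:1}

Let $S\subset\R^3$ be a compact surface with unit normal $\Bn$, and let $\Omega$ be the shell of thickness $h$ around it, that is, the interior of $\{x+t\Bn(x) : x\in S,\ |t|\le h/2\}$. Korn's inequalities control the gradient of a displacement $\Bu$ by its strain $e(\Bu)=\frac12(\nabla\Bu+\nabla\Bu^T)$. We will use only the classical planar one \cite{KO,DRS}: \textit{For every bounded Lipschitz domain $Q\subset\R^2$ there is a constant $C_Q$ such that each $\BU\in H^1(Q,\R^2)$ satisfies
\begin{equation}
\label{1.1}
\|\nabla\BU-\BA\|_{L^2(Q)}\le C_Q\|e(\BU)\|_{L^2(Q)}
\end{equation}
for some constant skew-symmetric matrix $\BA$.} The constant depends only on the John constant of $Q$ \cite{DRS}. In particular, for a bi-Lipschitz image of the unit square it depends only on the bi-Lipschitz constant.

On a shell the constants in Korn's inequalities degenerate as $h\to0$. Grabovsky and Harutyunyan \cite{GH} introduced the interpolation inequality, (\ref{2.3}) below, in order to find the rate for cylinders. Harutyunyan \cite{H1} proved it without boundary conditions for shells covered by principal coordinate patches; see \cite{H2} for full details and variable thickness, and \cite{H3} for $L^p$. These proofs replace the normal displacement by a harmonic function on each cross section. The harmonic function is then estimated by combining Korn's first inequality in thin domains, a cutoff argument, a Hardy type inequality and a weighted gradient bound. Yao \cite{Yao} gave a coordinate-free version of the harmonic method for fields with $\Bu\cdot\Bn=0$ on the lateral boundary. A shorter argument appears in \cite{H4}, where the shell is cut into pieces of an intermediate size that is optimized at the end. That argument also covers nonlinear strains. However, it takes the $h$-dependent rigidity estimate for shells as an input, and it gives only the weaker form of (\ref{2.3}) with $\|\Bu\|$ in place of $\|\Bu\cdot\Bn\|$.

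Here we derive the full inequality directly from (\ref{1.1}). Stretching the unit square to a $\rho\times h$ rectangle produces an estimate in which only the longitudinal strain carries the large factor $\rho/h$. On a shell this strain contains curvature terms of size $|\Bu|$, for which such a factor is too large. The main observation is that the thickness average of the longitudinal strain can be removed from the estimate at no cost. The curvature terms then gain a factor $h$ and can be absorbed.

The other ingredients are borrowed. The use of planar cross sections comes from \cite{GH,H1}, and the optimization over a free length from \cite{H1,H2,H4}. Cutting a thin domain into cells goes back to Kohn and Vogelius \cite{KV}. The anisotropic scaling and the covariant components are standard in plate and shell theory \cite{Ciarlet}, as are thickness averages; see for instance \cite{Griso,LM}.

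\section{Main Results}
\label{sec:2}

The mid-surface $S$ is compact, connected, regular and of class $C^3$ up to its boundary. As usual, $h$ is taken so small that the representation $x+t\Bn(x)$ of the points of the shell is unique. We assume that $S$ is a finite union of patches $\Br(\overline D)$, where
\begin{equation}
\label{2.1}
D=\{(\theta,z) : 0<\theta<\omega,\ z^1(\theta)<z<z^2(\theta)\},\qquad 0<l\le z^2-z^1\le L,
\end{equation}
and $z^1,z^2$ are $Z$-Lipschitz for some $Z\ge1$. We number the variables $\theta,z,t$ by $1,2,3$ and denote partial derivatives by a comma. Each parametrization $\Br$ is injective on $D$. Regarding $\Bn$ as a function on $D$, we require that $\Br,\Bn\in W^{2,\infty}(D,\R^3)$ and that, for some $M>0$,
\begin{equation}
\label{2.2}
|\Br_{,1}\times\Br_{,2}|\ge \frac1M,\qquad |\nabla\Br|+|\nabla^2\Br|+|\nabla\Bn|+|\nabla^2\Bn|\le M.
\end{equation}

This includes the setting of \cite{H1}. There $\theta,z$ are principal coordinates, the lengths $|\Br_{,1}|,|\Br_{,2}|$ are bounded below and bounded in $W^{2,\infty}$, and the principal curvatures $\kappa_1,\kappa_2$ are bounded in $W^{1,\infty}$. The Gauss formulas for $\Br_{,\alpha\beta}$ and the Rodrigues formulas $\Bn_{,\alpha}=\kappa_\alpha\Br_{,\alpha}$ give (\ref{2.2}), with $M$ determined by these bounds. Since our coordinates need not be principal, every compact $C^3$ surface with Lipschitz or empty boundary has such an atlas.

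The positive constants $c,C,h_0$ in the theorems and their proofs depend only on the parameters $\omega,l,L,Z,M$ of the patches and on the number of patches. All norms $\|\cdot\|$ are $L^2$ norms, and in this section they are taken over $\Omega$. For principal coordinate patches the following two theorems are the results of \cite{H1}.

\begin{theorem}[Korn's interpolation inequality]
\label{th:2.1}
There are $h_0,C>0$ such that for all $h\in(0,h_0)$ and all $\Bu\in H^1(\Omega,\R^3)$,
\begin{equation}
\label{2.3}
\|\nabla\Bu\|^2\le C\left(\frac{\|\Bu\cdot\Bn\|\,\|e(\Bu)\|}{h}+\|\Bu\|^2+\|e(\Bu)\|^2\right).
\end{equation}
The power of $h$ is optimal for every $S$: there are nonzero fields $\Bu^h$ for which the two sides have the same order as $h\to0$, and the factor $1/h$ cannot be replaced by any $o(1/h)$.
\end{theorem}

\begin{theorem}[Korn's second inequality]
\label{th:2.2}
There are $h_0,C>0$ such that for all $h\in(0,h_0)$ and all $\Bu\in H^1(\Omega,\R^3)$,
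\begin{equation}
\label{2.4}
\|\nabla\Bu\|^2\le \frac Ch\left(\|\Bu\|^2+\|e(\Bu)\|^2\right).
\end{equation}
The power of $h$ is optimal for every $S$, in the same sense.
\end{theorem}

\section{The key lemma}
\label{sec:3}

The lemma concerns the flat plate $P=D\times I$, where $I=(-h/2,h/2)$. A bar over a function denotes its average over the thickness, $\overline f=\frac1h\int_I f\,dt$.

\begin{lemma}
\label{lem:3.1}
Let $D$ be as in (\ref{2.1}), let $\delta=\frac15\min\{\omega,l/Z\}$, and let $0<h\le\rho\le\delta$. Then every $\Bv\in H^1(P,\R^3)$ satisfies
\begin{equation}
\label{3.1}
\|\nabla\Bv\|\le C\left(\frac\rho h\,\big\|e(\Bv)-\overline{e(\Bv)}\big\|+\frac{\|v_3\|}{\rho}+\|e(\Bv)\|+\|\Bv\|\right),
\end{equation}
where the norms are taken over $P$ and $C$ depends only on $\omega,l,L,Z$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Fixed domains.} \textit{Let $Q$ be a unit square or $D$. For $\BU=(f,g)\in H^1(Q,\R^2)$ we have, with norms over $Q$,}
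\begin{equation}
\label{3.2}
\|\nabla\BU\|\le C\big(\|e(\BU)\|+\|g\|\big).
\end{equation}
Take $\BA$ from (\ref{1.1}) and fix $\varphi\in C_c^\infty(Q)$ with $\int_Q\varphi=1$. Integration by parts gives
\[
A_{21}=\int_Q\varphi\,(A_{21}-g_{,1})-\int_Q\varphi_{,1}\,g.
\]
Hence $|\BA|\le C(\|e(\BU)\|+\|g\|)$, and (\ref{3.2}) follows from (\ref{1.1}). For $Q=D$ the constant depends only on $\omega,l,L,Z$, because $D$ is a bi-Lipschitz image of the unit square with a constant controlled by these numbers.

\medskip
\noindent\textbf{Step 2. Thin rectangles.} \textit{Let $b\ge\rho$, and let $R=(0,b)\times I$ have coordinates $(s,t)$. For $f,g\in H^1(R)$ we have, with norms over $R$ and an absolute constant $C$,}
\begin{equation}
\label{3.3}
\|g_{,s}\|\le C\left(\frac\rho h\,\big\|f_{,s}-\overline{f_{,s}}\big\|+\|f_{,t}+g_{,s}\|+\|g_{,t}\|+\frac{\|g\|}{\rho}\right).
\end{equation}
Up to finitely many points, $(0,b)$ is a union of subintervals of length $\rho$ with each point in at most two of them. Since the squared estimates can be added, we may assume $b=\rho$. Apply (\ref{3.2}) on the square $(0,1)\times(-\frac12,\frac12)$ to
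\[
\BU(\sigma,\tau)=\big(\rho f(\rho\sigma,h\tau),\ h\,g(\rho\sigma,h\tau)\big).
\]
Keeping only the entry $U_{2,1}$ on the left and returning to the variables $(s,t)$, we get
\[
\rho h\|g_{,s}\|\le C\left(\rho^2\|f_{,s}\|+\rho h\|f_{,t}+g_{,s}\|+h^2\|g_{,t}\|+h\|g\|\right).
\]
Now use this inequality with $f-\overline f$ in place of $f$. The derivative $f_{,t}$ is unchanged, while $f_{,s}$ becomes $f_{,s}-\overline{f_{,s}}$. Dividing by $\rho h$ and using $h\le\rho$ gives (\ref{3.3}).

\medskip
\noindent\textbf{Step 3. Proof of (\ref{3.1}).} By density we may assume that $\Bv$ is smooth up to the boundary. Let $K$ denote the expression in parentheses in (\ref{3.1}). For a unit vector $\Bxi$ in the plane of $D$, let $D_{\Bxi}$ be the union of all open segments in $D$ that are parallel to $\Bxi$ and longer than $\delta$. This is an open set. Take a maximal such segment $J$, with arclength $s$ in the direction $\Bxi$. On the rectangle $J\times I$ the functions $f=\Bv\cdot\Bxi$ and $g=v_3$ satisfy
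\[
f_{,s}=\Bxi\cdot e(\Bv)\Bxi,\qquad f_{,t}+g_{,s}=2\,\Bxi\cdot e(\Bv)\Be_3,\qquad g_{,t}=e_{33}(\Bv).
\]
Square (\ref{3.3}), sum over the maximal segments on each line parallel to $\Bxi$, and integrate over these lines. This gives
\begin{equation}
\label{3.4}
\|\Bxi\cdot\nabla v_3\|_{L^2(D_{\Bxi}\times I)}\le CK.
\end{equation}

Three directions suffice. For $\Bxi=(0,1)$ we have $D_{\Bxi}=D$, so $\|v_{3,2}\|\le CK$. Next let $\Bxi^\pm$ be the unit vectors along $(1,\pm Z)$. We claim that $D=D_{\Bxi^+}\cup D_{\Bxi^-}$. A point of $D$ is at distance at least $\omega/2$ from one of the lines $\theta=0$, $\theta=\omega$, and at distance at least $l/2$, measured in $z$, from one of the graphs of $z^1,z^2$. Move it along a segment toward that line and that graph, changing $\theta$ by $\delta$ and $z$ by $Z\delta$. The $z$-distance from the chosen graph drops by at most $2Z\delta<l/2$, and the $z$-distance from the other graph does not drop. Since also $\delta<\omega/2$, the segment lies in $D$, which proves the claim. By (\ref{3.4}), the norm of $v_{3,1}\pm Zv_{3,2}$ over $D_{\Bxi^\pm}\times I$ is at most $CK$. Therefore $\|v_{3,1}\|\le CK$ as well.

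The third column of $\nabla\Bv$ is now controlled by the identities $v_{3,3}=e_{33}(\Bv)$ and $v_{\alpha,3}=2e_{\alpha3}(\Bv)-v_{3,\alpha}$, $\alpha=1,2$. Finally, apply (\ref{3.2}) on $D$ to $(v_1,v_2)(\cdot,t)$, square, and integrate in $t$. This bounds the four remaining entries by $C(\|e(\Bv)\|+\|\Bv\|)\le CK$.
\end{proof}

\section{Proof of the main results}
\label{sec:4}

\begin{proof}[Proof of Theorems~\ref{th:2.1} and \ref{th:2.2}]
Inequality (\ref{2.4}) follows from (\ref{2.3}) for $h\le1$, because $2\|\Bu\cdot\Bn\|\,\|e(\Bu)\|\le\|\Bu\|^2+\|e(\Bu)\|^2$. It is enough to prove (\ref{2.3}) on the part of $\Omega$ over one patch, since there are finitely many patches and the right-hand side increases with the domain.

\medskip
\noindent\textbf{Passage to the plate.} Define $\BPhi(\theta,z,t)=\Br(\theta,z)+t\Bn(\theta,z)$ on $P$, and let $\BG=\nabla\BPhi$. By (\ref{2.2}), for small $h$ the quantities $|\BG|$, $|\BG^{-1}|$ and $|\nabla^2\BPhi|$ are bounded by $C$. In particular the $L^2$ norms over $P$ and over $\BPhi(P)$ are equivalent, uniformly in $h$. We may thus regard $\Bu$, its Cartesian gradient $\nabla\Bu$ and its strain $e(\Bu)$ as functions on $P$, by composition with $\BPhi$, and take all norms over $P$.

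Let $\Bv=\BG^T\Bu\in H^1(P,\R^3)$, so that $v_i=\Bu\cdot\BPhi_{,i}$ and $v_3=\Bu\cdot\Bn$. By the chain rule, the gradient and the strain of $\Bv$ in the flat variables $(\theta,z,t)$ are
\begin{equation}
\label{4.1}
\nabla\Bv=\BG^T(\nabla\Bu)\BG+\BB,\qquad e(\Bv)=\BG^Te(\Bu)\BG+\BB,\qquad\text{where } B_{ij}=\Bu\cdot\BPhi_{,ij}.
\end{equation}
Clearly $\|\BB\|\le C\|\Bu\|$. Since $\BPhi_{,t}=\Bn$, we also have $B_{ij,t}=((\nabla\Bu)\Bn)\cdot\BPhi_{,ij}+\Bu\cdot\Bn_{,ij}$. The Poincar\'e inequality on the interval $I$ gives
\[
\|\BB-\overline{\BB}\|\le h\|\BB_{,t}\|\le Ch\big(\|\nabla\Bu\|+\|\Bu\|\big).
\]
Averaging does not increase the $L^2$ norm, so (\ref{4.1}) yields
\begin{equation}
\label{4.2}
\|e(\Bv)\|\le C\big(\|e(\Bu)\|+\|\Bu\|\big),\qquad
\big\|e(\Bv)-\overline{e(\Bv)}\big\|\le C\big(\|e(\Bu)\|+h\|\nabla\Bu\|+h\|\Bu\|\big).
\end{equation}
It also yields $\|\nabla\Bu\|\le C(\|\nabla\Bv\|+\|\Bu\|)$. Inserting (\ref{4.2}) into Lemma~\ref{lem:3.1}, we obtain for all $\rho\in[h,\delta]$
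\begin{equation}
\label{4.3}
\|\nabla\Bu\|\le C_1\left(\frac\rho h\|e(\Bu)\|+\frac{\|\Bu\cdot\Bn\|}{\rho}+\|\Bu\|+\rho\|\nabla\Bu\|\right),
\end{equation}
where $C_1$ depends only on $\omega,l,L,Z,M$.

\medskip
\noindent\textbf{The choice of $\rho$.} Let $\rho_0=\min\{\delta,1/(2C_1)\}$ and $h<\rho_0$. For $\rho\in[h,\rho_0]$ the last term in (\ref{4.3}) is absorbed by the left-hand side. Write $E=\|e(\Bu)\|$ and $N=\|\Bu\cdot\Bn\|$, and choose
\[
\rho=\min\left\{\rho_0,\ h+\sqrt{hN/E}\right\},
\]
with $\rho=\rho_0$ if $E=0$. Then $\rho E/h\le E+\sqrt{NE/h}$ and $N/\rho\le N/\rho_0+\sqrt{NE/h}$. As $N\le\|\Bu\|$, we conclude that
\[
\|\nabla\Bu\|\le C\left(\sqrt{NE/h}+E+\|\Bu\|\right).
\]
Squaring gives (\ref{2.3}).

\medskip
\noindent\textbf{Optimality.} We use a localized form of the Kirchhoff type Ansatz of \cite{H0,H1}. Fix a patch, a point $y_0\in D$ and a nonzero function $W\in C_c^\infty(\R^2)$. For $y=(\theta,z)$ put
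\[
\psi(y)=W\left(\frac{y-y_0}{\sqrt h}\right),\qquad \Bv=(-t\psi_{,1},\,-t\psi_{,2},\,\psi).
\]
For small $h$ the support of $\psi$ is a compact subset of $D$. Hence $\Bu^h=(\BG^{-T}\Bv)\circ\BPhi^{-1}$, extended by zero, belongs to $H^1(\Omega,\R^3)$. The only nonzero entries of $e(\Bv)$ are $-t\psi_{,\alpha\beta}$ with $\alpha,\beta\in\{1,2\}$. Thus $|\Bv|+|e(\Bv)|\le C$, and $\Bv$ is supported in a set of volume at most $Ch^2$. On the other hand, $\|\nabla\Bv\|^2\ge\|\nabla v_3\|^2=h\int_{\R^2}|\nabla W|^2$. By (\ref{4.1}), for small $h$,
\[
\|\Bu^h\|+\|e(\Bu^h)\|\le Ch,\qquad \|\nabla\Bu^h\|^2\ge ch.
\]
For these fields the left-hand sides of (\ref{2.3}) and (\ref{2.4}) are at least $ch$ and the right-hand sides are at most $Ch$, so all of them have order $h$. If $1/h$ were replaced by $o(1/h)$, the right-hand sides would be $o(h)$ and both inequalities would fail.
\end{proof}

\begin{thebibliography}{99}

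\bibitem{Ciarlet} P.~G. Ciarlet, \textit{Mathematical Elasticity}, Vol.~II: \textit{Theory of Plates} and Vol.~III: \textit{Theory of Shells}, North-Holland, 1997 and 2000.

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, A decomposition technique for John domains, \textit{Ann. Acad. Sci. Fenn. Math.} 35 (2010), 87--114.

\bibitem{GH} Y. Grabovsky and D. Harutyunyan, Exact scaling exponents in Korn and Korn-type inequalities for cylindrical shells, \textit{SIAM J. Math. Anal.} 46 (2014); arXiv:1312.3902.

\bibitem{Griso} G. Griso, Decompositions of displacements of thin structures, \textit{J. Math. Pures Appl.} 89 (2008), 199--223.

\bibitem{H0} D. Harutyunyan, Gaussian curvature as an identifier of shell rigidity, \textit{Arch. Ration. Mech. Anal.} 226 (2017); arXiv:1606.03613.

\bibitem{H1} D. Harutyunyan, The asymptotically sharp Korn interpolation and second inequalities for shells, \textit{C. R. Math.} 356 (2018), 575--580; arXiv:1801.10030.

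\bibitem{H2} D. Harutyunyan, On the Korn interpolation and second inequalities in thin domains, \textit{SIAM J. Math. Anal.} 50 (2018); arXiv:1709.04572.

\bibitem{H3} D. Harutyunyan, The sharp $L^p$ Korn interpolation and second inequalities in thin domains, arXiv:1809.04439.

\bibitem{H4} D. Harutyunyan, The asymptotically sharp geometric rigidity interpolation estimate in thin bi-Lipschitz domains, arXiv:1902.03311.

\bibitem{KV} R.~V. Kohn and M. Vogelius, A new model for thin plates with rapidly varying thickness. II: A convergence proof, \textit{Quart. Appl. Math.} 43 (1985), 1--22.

\bibitem{KO} V.~A. Kondratiev and O.~A. Oleinik, Boundary-value problems for the system of elasticity theory in unbounded domains. Korn's inequalities, \textit{Russian Math. Surveys} 43:5 (1988), 65--119.

\bibitem{LM} M. Lewicka and S. M\"uller, The uniform Korn--Poincar\'e inequality in thin domains, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011); arXiv:0803.0355.

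\bibitem{Yao} P.-F. Yao, Optimal exponentials of thickness in Korn's inequalities for parabolic and elliptic shells, arXiv:1807.11114.

\end{thebibliography}
\end{document}
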